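\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Hyperbolic variational inequalities for the fractional Laplacian: existence and non-uniqueness without viscosity}
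\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The obstacle problem for the undamped wave equation $u''+(-\Delta)^su=f$ in a bounded open subset of $\R^d$, with $0<s<1$ and $d>2s$, is shown to be solvable for all data of finite energy. The solutions satisfy the full variational inequality, which includes the complementarity between the reaction and the distance to the obstacle. They can be chosen so that the energy balance is exact outside an arbitrarily short time interval, on which the error is arbitrarily small. The proof combines a time discretization in which the reaction anticipates the contact with a \textsc{Baire} category argument based on almost resonant wave packets. As applications, a dense set of data is shown to admit infinitely many energy-conserving solutions, and the set of solutions is shown not to be weakly closed.
\end{abstract}
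\vspace*{1em}
\noindent\textbf{Keywords} Evolution inclusion of second order $\cdot$ Hyperbolic obstacle problem $\cdot$ Fractional Laplacian $\cdot$ Variational approximation scheme $\cdot$ Convex integration $\cdot$ Energy balance

\section{Introduction}
\subsection{Problem setting}

Let $\Omega\subset\R^d$ be bounded and open, and let $0<s<1$. This article is concerned with the \textsc{Cauchy} problem
\begin{align}\label{eq:P}
\begin{cases}
u''(t)+(-\Delta)^su(t)+\partial I_K(u(t))\ni f(t),\quad t\in(0,T),\\
u(0)=u_0,\quad u'(0)=v_0,
\end{cases}
\end{align}
where $u$ vanishes outside $\Omega$, and $I_K$ is the indicator function of the set $K$ of functions lying above an obstacle $\psi$. In terms of the reaction $p=u''+(-\Delta)^su-f$, the inclusion formally reads
\begin{align}\label{eq:compl}
u\geq\psi,\qquad p\geq0,\qquad p\,(u-\psi)=0\qquad\text{in }(0,T)\times\Omega.
\end{align}
The first two conditions are convex and pass to weak limits. The difficulty lies in the third, the complementarity condition. For approximate solutions, $p$ is controlled only as a measure, while the energy gives no uniform convergence of $u$ if $d>2s$.

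\subsection{Illustrative examples}\label{su:examples}

1. For $d=2$ and $s=1/2$, the operator $(-\Delta)^{1/2}$ is the \textsc{Dirichlet}-to-\textsc{Neumann} map of a half-space. Problem \eqref{eq:P} is then a scalar model of a thin layer with inertia, supported by an elastic medium without inertia, that strikes a rigid body.\\[0.5em]
2. Let $\psi=0$, $f=0$, $v_0=0$, and let $u_0$ solve $(-\Delta)^su_0=1$ in $\Omega$. The stationary function $u\equiv u_0$ satisfies the first two conditions in \eqref{eq:compl} and conserves energy. However, it is held up by a reaction $p=1$ that acts where there is no contact. Thus the third condition cannot be replaced by an energy balance. We return to this example in Section \ref{su:closed}.

\subsection{Literature review}

The vibrating string with an obstacle, that is, the case $s=d=1$, goes back to \textsc{Amerio} and \textsc{Prouse} \cite{AP}. \textsc{Schatzman} \cite{Sch} constructed energy-conserving solutions for concave obstacles; see also \cite{Mar,FRF}. In higher dimensions, the variational inequality was solved in the presence of a viscous term in \cite{JMNS} and, for more general constraints, in \cite{BRSS}.

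The study of the fractional problem \eqref{eq:P} is due to \textsc{Bonafini}, \textsc{Novaga} and \textsc{Orlandi} \cite{BNO}; a semilinear version is treated in \cite{BLNO}. By an implicit time discretization, they obtained functions that satisfy $u\geq\psi$, $p\geq0$ and the energy inequality. Their notion of solution does not contain the complementarity condition, and they leave the existence of energy-conserving solutions open. \textsc{Campos} and \textsc{Rodrigues} \cite{CR} call such functions very weak solutions. For a class of operators containing $(-\Delta)^s$, they solved the variational inequality with viscosity and recovered very weak solutions in the inviscid limit. In \cite[Section 2.3]{CR}, they state as an open problem whether the variational inequality has a solution when the viscosity is zero.

We answer this question affirmatively for the fractional Laplacian with one obstacle, for all $s\in(0,1)$ if $d\geq2$ and for $s<1/2$ if $d=1$. More precisely:
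\begin{itemize}
\item We solve the variational inequality without viscosity, on any time interval and for all data of finite energy.
\item We obtain the exact energy balance outside one arbitrarily short time interval, and an arbitrarily small error inside it.
\item We obtain infinitely many energy-conserving solutions for a dense set of data.
\item We show that weak limits of solutions may violate the complementarity condition.
\end{itemize}

Our discrete equation is the implicit \textsc{Euler} equation used in \cite{BNO}, but it is coupled to the constraint in a different way. The \textsc{Baire} category argument with a prescribed energy follows the pattern of \textsc{De Lellis} and \textsc{Sz\'ekelyhidi} \cite{DLS} for the incompressible \textsc{Euler} equations. For those equations, existence for all data with a jump of the energy is due to \textsc{Wiedemann} \cite{Wie}, and the density of data with infinitely many admissible solutions to \textsc{Sz\'ekelyhidi} and \textsc{Wiedemann} \cite{SW}. Our perturbations concentrate at the critical capacitary scale known from \textsc{Cioranescu} and \textsc{Murat} \cite{CM}. Plane waves modulated by moving trigonometric kernels were used in convex integration by \textsc{Buckmaster} and \textsc{Vicol} \cite{BV}.

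\subsection{Organization of the paper}

Section \ref{se:main} contains the assumptions, the notion of solution and the main result, which is proved in Section \ref{se:proof}. The applications to non-uniqueness and weak closedness are given in Section \ref{se:app}. The Appendix provides the required facts on the set $K$ and on rapidly oscillating functions.

\subsection{Notation and preliminaries}

We write $v^\pm=\max\{\pm v,0\}$, and $|D|^r$ is the \textsc{Fourier} multiplier with symbol $|\xi|^r$. The positive constants $c,C$ may change from line to line. We use two classical results. By the \textsc{Lions--Stampacchia} theorem \cite{LS}, if $\mathfrak a$ is a bounded and coercive, not necessarily symmetric, bilinear form on a \textsc{Hilbert} space, $l$ is a bounded linear functional, and $\mathcal C$ is nonempty, closed and convex, then there is a unique $u\in\mathcal C$ with $\mathfrak a(u,w-u)\geq l(w-u)$ for all $w\in\mathcal C$. By \textsc{Baire}'s theorem, the points of continuity of a real-valued lower semicontinuous function on a complete metric space are dense.

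\section{Assumptions and the main result}\label{se:main}
\subsection{Function space setting}

Let $H=L^2(\Omega)$ with inner product $(\cdot,\cdot)$, where functions are extended by zero to $\R^d$. Let $V$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\R^d)$, with the equivalent norm $\|v\|_V=\||D|^sv\|_{L^2(\R^d)}$. The embeddings $V\hookrightarrow H\hookrightarrow V^*$ are dense and compact, and $\la\cdot,\cdot\ra$ denotes the pairing of $V^*$ and $V$. The \textsc{Riesz} isomorphism $A:V\to V^*$ is the fractional Laplacian with zero exterior values.

The \textsc{Gagliardo} representation of the norm shows that $v\mapsto|v|$ is a continuous map of $V$ into itself with $\||v|\|_V\leq\|v\|_V$. For $p\in V^*$, we write $p\geq0$ if $\la p,w\ra\geq0$ for all nonnegative $w\in V$. In this case, $|\la p,w\ra|\leq\la p,|w|\ra$ for all $w\in V$. We also set
\begin{align*}
E(u,v)=\tfrac12\|u\|_V^2+\tfrac12\|v\|_H^2,\qquad \|w\|_t=\|w\|_V+t^{-1}\|w\|_H\quad(t>0).
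\end{align*}

\subsection{Assumptions on the data and notion of solution}

\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=3.2em]
\item\label{A1} \textbf{Order and dimension.} We have $0<s<1$ and $d>2s$.
\item\label{A2} \textbf{Obstacle.} The function $\psi\in C(\overline\Omega)$ is nonpositive in a neighbourhood of $\partial\Omega$.
\item\label{A3} \textbf{External force.} We have $f\in L^1(0,T;H)$.
\end{enumerate}

The set $K=\{v\in V:v\geq\psi\text{ a.e. in }\Omega\}$ is nonempty, closed and convex. For $p\in V^*$ and $u\in K$, we define
\begin{align*}
S(p)=\sup_{w\in K}\la-p,w\ra,\qquad \Phi(p,u)=\la p,u\ra+S(p)=\sup_{w\in K}\la p,u-w\ra\in[0,\infty].
\end{align*}
Thus $\Phi(p,u)$ is the gap in the \textsc{Fenchel--Young} inequality for $I_K$, and it vanishes if and only if $-p\in\partial I_K(u)$. It is positively homogeneous and weakly lower semicontinuous in $p$. By Lemma \ref{le:K}, it is finite only for $p\geq0$, it is additive on such $p$, and
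\begin{align}\label{eq:PhiH}
\Phi(p,u)=\int_\Omega p\,(u-\psi)\dd x\qquad\text{if }0\leq p\in H.
\end{align}
For $a<b$, let $\calY(a,b)=L^2(a,b;V)\cap H^1(a,b;H)$, and let $\calK(a,b)$ be the set of its elements with values in $K$ almost everywhere.

\begin{dfn}\label{de:sol}
A function $u\in\calK(a,b)\cap L^\infty(a,b;V)\cap W^{1,\infty}(a,b;H)$ is a \emph{solution on $[a,b]$} with initial velocity $v_a\in H$ and final velocity $v_b\in H$ if
\begin{align}\label{eq:VI}
\begin{split}
&(v_b,w(b)-u(b))-(v_a,w(a)-u(a))\\
&\qquad+\int_a^b\big(\la Au-f,w-u\ra-(u',w'-u')\big)\dd t\geq0\qquad\text{for all }w\in\calK(a,b).
\end{split}
\end{align}
A \emph{weak solution} to \eqref{eq:P} is a solution on $[0,T]$ with $u(0)=u_0$, initial velocity $v_0$, and some final velocity.
\end{dfn}

The deviation from the energy balance is measured by the \emph{excess}
\begin{align}\label{eq:G}
G_u(t)=E(u(t),u'(t))-E(u_0,v_0)-\int_0^t(f,u')\dd r.
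\end{align}
The \emph{final excess} of a solution is the same expression at the final time, with the final velocity in place of $u'(t)$.

\subsection{Discussion of the assumptions}

Condition \ref{A1} excludes, among $0<s<1$, only the case $d=1$, $s\geq1/2$. Condition \ref{A2} covers the obstacles of \cite{BNO}, which are negative on $\partial\Omega$, and the obstacle $\psi=0$ of \cite{CR}. No regularity of $\partial\Omega$ is needed. Inequality \eqref{eq:VI} is the variational inequality of \cite[Section 2.3]{CR} with zero viscosity.

\begin{rem}\label{re:sol}\mbox{}
\begin{itemize}
\item[$i)$] Let $\varphi\in\calY(a,b)$ vanish at $a$ and $b$. Taking $w=u+\varphi$ with $\varphi\geq0$ shows that the reaction is nonnegative. Taking $w=u\pm\varphi$ shows that it annihilates every $\varphi$ with $|\varphi|\leq u-\psi$. This is the complementarity condition.
\item[$ii)$] Solutions on adjacent intervals can be concatenated if their positions and velocities match. Conversely, if $t$ is a \textsc{Lebesgue} point of $u':(a,b)\to H$, then the restrictions of a solution to $[a,t]$ and $[t,b]$ are solutions with velocity $u'(t)$ at $t$. To see this, test with $u+\theta(w-u)$, where $\theta$ is a piecewise linear approximation of the characteristic function of the subinterval.
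\item[$iii)$] We call $(u,v)\in K\times H$ \emph{compatible} if $v\geq0$ a.e. on $\{u=\psi\}$. Given any pair, put $y=v^-\mathbf 1_{\{u=\psi\}}$. Then $(u,v+y)$ is compatible, $\|v+y\|_H\leq\|v\|_H$, and $(y,w-u)\geq0$ for all $w\in H$ with $w\geq\psi$. Hence a final velocity can be made compatible without increasing the final excess. Likewise, a solution with initial velocity $v+y$ is also one with initial velocity $v$.
\end{itemize}
\end{rem}

\subsection{Statement of the main result}

\begin{thm}[Main result]\label{th:main}
Assume \ref{A1}--\ref{A3}, and let $u_0\in K$ and $v_0\in H$.
\begin{itemize}
\item[$a)$] For every continuous function $e:[0,T]\to(0,\infty)$, problem \eqref{eq:P} has infinitely many weak solutions with $G_u=e$ a.e. in $(0,T)$.
\item[$b)$] For every $\delta>0$, there are a weak solution $u$ and a possibly empty interval $J\subset[0,T]$ of length at most $\delta$ such that
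\begin{align*}
E(u(t),u'(t))=E(u_0,v_0)+\int_0^t(f,u')\dd r+\delta\,\mathbf 1_J(t)\qquad\text{for a.e. }t\in(0,T).
\end{align*}
\end{itemize}
\end{thm}

We do not prove that $J=\emptyset$ is possible for all data. For $f=0$, it is possible for a dense set of data by Corollary \ref{co:dense}. We also make no claim about the limits of viscous or penalized approximations.

\section{Proof of the main result}\label{se:proof}

The proof is divided into four steps:
\begin{itemize}
\item[\textbf{1)}] We solve a discrete problem whose reaction, divided by $t$, is nonincreasing in time. This turns bounds on time averages of the reaction into pointwise bounds.
\item[\textbf{2)}] In the limit, we obtain relaxed solutions, for which $\Phi$ is bounded but need not vanish. They also serve to correct small errors in the equation.
\item[\textbf{3)}] We construct wave packets that lower $\Phi$ at a proportional cost in energy, and we add them to relaxed solutions.
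\item[\textbf{4)}] A category argument yields solutions on short intervals, which we continue up to $T$.
\end{itemize}

Until the continuation argument, we fix $\tau\in(0,T]$ and $(u_0,v_0)\in K\times H$. We need loads more general than $f$, namely $\ell=\ell^1+\ell^2\in\calL:=L^1(0,\tau;H)+W^{1,1}(0,\tau;V^*)$. The norm $\|\ell\|_\calL$ is the infimum, over all such decompositions, of
\begin{align}\label{eq:load}
\|\ell^1\|_{L^1(0,\tau;H)}+\|\ell^2(0)\|_{V^*}+\|(\ell^2)'\|_{L^1(0,\tau;V^*)}.
\end{align}
If $\ell=f$, we always take $\ell^2=0$.

\subsection{Variational approximation scheme}

Let $h=\tau/n$, $t_i=ih$, and $\ell_i=h^{-1}\int_{t_{i-1}}^{t_i}\ell^1\dd t+\ell^2(t_i)$. Given $(u_1,\dots,u_n)\in V^n$, we put
\begin{align}\label{eq:disc}
v_i=\frac{u_i-u_{i-1}}h,\qquad p_i=\frac{v_i-v_{i-1}}h+Au_i-\ell_i,\qquad q_i=\frac{p_i}{i}\qquad(1\leq i\leq n),
\end{align}
and $q_{n+1}=0$. The usual scheme requires $\Phi(p_i,u_i)=0$. We require instead
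\begin{align}\label{eq:scheme}
u_i\in K,\qquad\Phi(q_i-q_{i+1},u_i)=0\qquad(1\leq i\leq n).
\end{align}
In words, $q_i$ cannot increase, and it decreases only where there is contact. A reaction that is needed at a later time must therefore be present earlier.

\begin{lem}\label{le:scheme}
Problem \eqref{eq:scheme} has a unique solution. It satisfies $q_1\geq\dots\geq q_n\geq0$ and $S(q_i)<\infty$ for all $i$.
\end{lem}
\begin{proof}
Problem \eqref{eq:scheme} is the variational inequality $\sum_i\la q_i-q_{i+1},w_i-u_i\ra\geq0$ for all $(w_i)\in K^n$. Its operator is bounded and affine, and its linear part is obtained by setting $u_0$, $v_0$ and $\ell$ equal to zero. With $E_i=E(u_i,v_i)$, convexity gives
\begin{align}\label{eq:step}
\la p_i+\ell_i,u_i-u_{i-1}\ra=(v_i-v_{i-1},v_i)+\la Au_i,u_i-u_{i-1}\ra\geq E_i-E_{i-1}.
\end{align}
For the linear part, summation by parts therefore yields
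\begin{align*}
\sum_{i=1}^n\la q_i-q_{i+1},u_i\ra=\sum_{i=1}^n\frac{\la p_i,u_i-u_{i-1}\ra}i\geq\sum_{i=1}^{n-1}\frac{E_i}{i(i+1)}+\frac{E_n}n .
\end{align*}
So it is coercive on $V^n$, and the \textsc{Lions--Stampacchia} theorem applies. By \eqref{eq:scheme}, $S(q_i-q_{i+1})$ is finite, which implies the remaining assertions.
\end{proof}

\subsection{Discrete energy inequality and a priori estimates}

For the solution of \eqref{eq:scheme}, we define
\begin{align*}
W_k=\sum_{i=1}^k\la\ell_i,u_i-u_{i-1}\ra,\qquad G_k=E_k-E_0-W_k,\qquad\Phi_k=\Phi(p_k,u_k),
\end{align*}
as well as $\Phi_0=0$, $b_i=\Phi(q_{i+1},u_i)\geq0$ for $0\leq i\leq n$, and $\beta=\sum_{i=0}^nb_i$. Note that $b_n=0$. We abbreviate $\avg_kx_i=k^{-1}\sum_{i=1}^kx_i$. Finally, $R$ denotes the sum of $\|u_0\|_V+\|v_0\|_H$ and \eqref{eq:load}.

\begin{lem}[A priori estimates]\label{le:apriori}
For $1\leq k\leq n$, we have
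\begin{align}\label{eq:DEI}
G_k\leq\Phi_k,\qquad \avg_k\Phi_i\leq\beta\leq-G_n.
\end{align}
With an absolute constant $C$, and for all $w\in V$,
\begin{align}\label{eq:bounds}
\|u_k\|_V+\|v_k\|_H\leq CR,\qquad\Phi(p_k,u_0)\leq CR^2,\qquad|\la p_k,w\ra|\leq CR\|w\|_{t_k}.
\end{align}
If $\ell=f$ and $(u_0,v_0)$ is compatible, then there is $\varepsilon(\tau)$, independent of $n$ and $k$ and tending to zero as $\tau\searrow0$, such that for all $0\leq w\in V$,
\begin{align}\label{eq:small}
G_k\leq\varepsilon(\tau),\qquad\Phi(p_k,u_0)\leq\varepsilon(\tau),\qquad\la p_k,w\ra\leq\varepsilon(\tau)\|w\|_{t_k}+6|\la Au_0,w\ra|.
\end{align}
\end{lem}
\begin{proof}
\textbf{Ad \eqref{eq:DEI}.} By \eqref{eq:scheme} and additivity, $\Phi(q_i,u_i)=b_i$, so that $\Phi_i=ib_i$. Since $\Phi(q_i,u_{i-1})=b_{i-1}$, we get
\begin{align*}
\la p_i,u_i-u_{i-1}\ra=i(b_i-b_{i-1})=\Phi_i-\Phi_{i-1}-b_{i-1}.
\end{align*}
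Summing \eqref{eq:step} gives $G_k+\sum_{i<k}b_i\leq\Phi_k$. Together with $\Phi_n=0$ and $\Phi_i\leq kb_i$ for $i\leq k$, this proves \eqref{eq:DEI}.

\textbf{Ad \eqref{eq:bounds}.} For $i\leq k$, we have $p_i\geq iq_k\geq0$. Since $\sum_{i\leq k}i\geq k^2/2$ and $\sum_{j\leq k}\sum_{i\leq j}i\geq k^3/6$, it follows that
\begin{align}\label{eq:avg}
p_k\leq2\avg_kp_i,\qquad p_k\leq\frac6{k^2}\sum_{j=1}^k\sum_{i=1}^jp_i.
\end{align}
We insert $\sum_{i\leq j}p_i=(v_j-v_0)/h+\sum_{i\leq j}(Au_i-\ell_i)$ into the second inequality. For $w\geq0$, this yields
\begin{align}\label{eq:p}
\la p_k,w\ra\leq\frac6{t_k}\Big(\avg_k\|v_i-v_0\|_H+\|\ell^1\|_{L^1(0,\tau;H)}\Big)\|w\|_H+6\avg_k|\la Au_i-\ell^2(t_i),w\ra|.
\end{align}
Let $Q=\max_i|\la p_i,u_i-u_0\ra|$. The difference $2\avg_kp_i-p_k$ is a linear combination of the $q_j-q_{j+1}$ with nonnegative coefficients. Hence \eqref{eq:avg}, the additivity of $\Phi$, and \eqref{eq:DEI} give
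\begin{align}\label{eq:Q}
\Phi(p_k,u_0)\leq2\avg_k\Phi(p_i,u_0)\leq2\beta+2Q,\qquad G_k\leq\Phi_k\leq2\beta+3Q.
\end{align}

Put $M=R+\max_i(\|u_i\|_V+\|v_i\|_H)$. Summing by parts in the term with $\ell^2$, we find $|W_k|\leq CRM$. By \eqref{eq:DEI}, $\beta\leq E_0+W_n\leq CRM$ and $\avg_kE_i\leq CRM$. Now \eqref{eq:p}, applied to $|w|$, shows
\begin{align*}
|\la p_k,w\ra|\leq C(RM)^{1/2}\|w\|_{t_k}\qquad\text{for all }w\in V.
\end{align*}
As $\|u_k-u_0\|_{t_k}\leq3M$, we get $Q\leq CR^{1/2}M^{3/2}$. By \eqref{eq:Q}, the same bound holds for all $E_k$, and hence for $M^2$. Thus $M\leq CR$, and \eqref{eq:bounds} follows.

\textbf{Ad \eqref{eq:small}.} Here $o(1)$ refers to $\tau\searrow0$, uniformly in $n$ and $k$. By \eqref{eq:bounds}, $W_k=o(1)$, and $u_k-u_0$ is bounded in $V$ and $O(\tau)$ in $H$. So $u_k-u_0$ and $|u_k-u_0|$ tend to zero weakly in $V$.

Moreover, $v_k-v_0=h\sum_{i\leq k}p_i+o(1)$ in $V^*$ and $\Phi(h\sum_{i\leq k}p_i,u_0)=O(\tau)$. Therefore every weak limit point $y\in H$ of $v_k-v_0$ satisfies $\Phi(y,u_0)=0$. By \eqref{eq:PhiH}, $y$ is nonnegative and vanishes outside $\{u_0=\psi\}$, so that $(v_0,y)\geq0$ by compatibility. Consequently,
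\begin{align*}
x_k^2&:=\|u_k-u_0\|_V^2+\|v_k-v_0\|_H^2\\
&=2(E_k-E_0)-2\la Au_0,u_k-u_0\ra-2(v_0,v_k-v_0)\leq2G_k+o(1).
\end{align*}
For $k=n$, this and \eqref{eq:DEI} give $\beta=o(1)$. Using \eqref{eq:DEI} again, we get $\avg_kx_i^2\leq2\beta+o(1)=o(1)$. Now \eqref{eq:p} yields the third estimate in \eqref{eq:small}. Choosing $w=|u_k-u_0|$ in it shows $Q=o(1)$, and \eqref{eq:Q} gives the other two.
\end{proof}

\subsection{Compactness and relaxed solutions}

The limits of the scheme belong to the following class.

\begin{dfn}\label{de:rel}
A function $u\in\calK(0,\tau)$ with $u(0)=u_0$ is a \emph{relaxed solution} for the load $\ell\in\calL$ with bound $M$ if its reaction $p=u''+Au-\ell$ belongs to $L^\infty(t_*,\tau;V^*)$ for every $t_*>0$ and the following conditions hold.
\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=3.2em]
\item\label{R1} For a.e. $t$ and all $w\in V$,
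\begin{align*}
\|u(t)\|_V+\|u'(t)\|_H\leq M,\qquad\Phi(p(t),u_0)\leq M,\qquad|\la p(t),w\ra|\leq M\|w\|_t.
\end{align*}
\item\label{R2} As $t\searrow0$, $u'(t)\wto v_0+y$ in $H$, where $\Phi(y,u_0)=0$.
\item\label{R3} For every $t_*>0$, there is a compact subset of $V^*$ containing $p(t)$ for a.e. $t>t_*$.
\end{enumerate}
We put $\Phi_u(t)=\Phi(p(t),u(t))$.
\end{dfn}

For a relaxed solution, $u$ is weakly continuous in $V$ on $[0,\tau]$, and $u'$ is weakly continuous in $H$ on $(0,\tau]$. Thus $G_u(t)$ is defined for all $t\in(0,\tau]$. It is always computed with $f$ as in \eqref{eq:G}, whatever the load. A convex combination of relaxed solutions is a relaxed solution for the corresponding combination of loads. If $u,\tilde u$ have bound $M$, and $p$ is the reaction of $u$, then
\begin{align}\label{eq:cross}
0\leq\Phi(p(t),\tilde u(t))=\Phi(p(t),u_0)+\la p(t),\tilde u(t)-u_0\ra\leq M+3M^2.
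\end{align}

Now let $\ell=f$ and $w\in\calK(0,\tau)$. We integrate $\la p,w-u\ra\geq-\Phi_u$ over $(t,\tau)$, integrate by parts, and let $t\searrow0$. Since $(y,w(0)-u_0)\geq0$ by \ref{R2} and \eqref{eq:PhiH}, we obtain
\begin{align}\label{eq:relVI}
\begin{split}
&(u'(\tau),w(\tau)-u(\tau))-(v_0,w(0)-u_0)\\
&\qquad+\int_0^\tau\big(\la Au-f,w-u\ra-(u',w'-u')\big)\dd t\geq-\int_0^\tau\Phi_u\dd t.
\end{split}
\end{align}
In particular, $u$ is a solution on $[0,\tau]$ if $\Phi_u=0$ a.e.

\begin{lem}[Compactness]\label{le:comp}
For every $\ell\in\calL$, there is a relaxed solution $u$ whose bound depends only on an upper bound for $\|u_0\|_V+\|v_0\|_H+\|\ell\|_\calL$. For $\ell=f$, it can be chosen with the following properties:
\begin{itemize}
\item[$i)$] $G_u(\tau)\leq0$.
\item[$ii)$] Either $G_u(t)<0$ for some $t\in(0,\tau]$, or $G_u=\Phi_u=0$ a.e.
\item[$iii)$] If $(u_0,v_0)$ is compatible, then $\esssup_{(0,\tau)}(G_u^++\Phi_u)\to0$ as $\tau\searrow0$.
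\end{itemize}
\end{lem}
\begin{proof}
Let $\bar u_h,\bar v_h,\bar p_h,\bar\ell_h,\bar t_h$ take the values $u_i,v_i,p_i,\ell_i,t_i$ on $(t_{i-1},t_i]$, and let $\hat u_h,\hat v_h$ be the piecewise linear interpolants. Then
\begin{align*}
\hat u_h'=\bar v_h,\qquad\hat v_h'+A\bar u_h=\bar\ell_h+\bar p_h,\qquad\bar\ell_h\to\ell\quad\text{in }L^1(0,\tau;V^*).
\end{align*}
We apply the \textsc{Arzel\`a--Ascoli} theorem to $\hat u_h$ in $C([0,\tau];H)$ and to $\hat v_h$ in $C([t_*,\tau];V^*)$ for every $t_*>0$. This is possible by \eqref{eq:bounds}. Further, $\bar p_h/\bar t_h$ is nonincreasing, and we apply \textsc{Helly}'s theorem to its pairings with a countable dense set of nonnegative elements of $V$. Along a subsequence, we obtain for every $t\in(0,\tau]$
\begin{align*}
\bar u_h(t)\wto u(t)\ \text{ in }V,\qquad\bar v_h(t),\hat v_h(t)\wto u'(t)\ \text{ in }H,\qquad\bar p_h(t)\wto p(t)\ \text{ in }V^*.
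\end{align*}
Here $p=u''+Au-\ell$, and $p(t)/t$ is nonnegative and nonincreasing. Condition \ref{R1} follows from \eqref{eq:bounds} by lower semicontinuity. Condition \ref{R3} follows from Lemma \ref{le:K} $iv)$, because every sequence of times has a monotone subsequence.

For $0\leq w\in V$, the function $(u'(t),w)+\int_0^t\la Au-\ell,w\ra\dd r$ is bounded and nondecreasing. So $u'(t)$ has a weak limit in $H$ as $t\searrow0$. Moreover,
\begin{align*}
\Phi\Big(\hat v_h(t)-v_0+\int_0^t(A\bar u_h-\bar\ell_h)\dd r,\ u_0\Big)\leq CR^2t.
\end{align*}
Letting $h\to0$ and then $t\searrow0$ gives \ref{R2}.

Let $\ell=f$. Then $W_k=\int_0^{t_k}(f,\bar v_h)\dd t$ passes to the limit, and $i)$ follows from $G_n\leq0$.

For $ii)$, suppose that $G_u\geq0$ on $(0,\tau]$. By \eqref{eq:DEI}, $\limsup\beta\leq-G_u(\tau)\leq0$, and hence
\begin{align*}
0\leq\int_0^\tau G_u\dd t\leq\liminf h\sum_iG_i\leq\limsup h\sum_iG_i\leq\limsup h\sum_i\Phi_i\leq\lim\tau\beta=0.
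\end{align*}
Thus $G_u=0$ a.e., and the convergence of the norms shows that $\bar u_h\to u$ strongly in $L^2(0,\tau;V)$. For $w\in K$ and $0\leq\theta\in C_c(0,\tau)$, we infer
\begin{align*}
\int_0^\tau\theta\la p,u-w\ra\dd t=\lim\int_0^\tau\theta\la\bar p_h,\bar u_h-w\ra\dd t\leq\lim\|\theta\|_\infty\,h\sum_i\Phi_i=0.
\end{align*}
Since $K$ is separable, $\Phi_u=0$ a.e.

Finally, the estimates \eqref{eq:small} pass to the limit. We apply the third one to $w=|u(t)-u_0|$. This function is bounded in $\|\cdot\|_t$, and it tends to zero weakly in $V$ as $\tau\searrow0$, uniformly in $t$. Since $\Phi_u(t)\leq\Phi(p(t),u_0)+\la p(t),w\ra$, we obtain $iii)$.
\end{proof}

Because the bound in Lemma \ref{le:comp} is uniform, errors in the load can be removed at a small cost.

\begin{lem}[Correction of the load]\label{le:corr}
Let $u^\nu$, $\nu\in\mathbb N$, be relaxed solutions with a common bound for loads $f+r^\nu$, where $r^\nu\to0$ in $\calL$. Then there are relaxed solutions $\tilde u^\nu$ for the load $f$ such that
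\begin{align*}
\sup_{(0,\tau]}\big(\|\tilde u^\nu-u^\nu\|_V+\|(\tilde u^\nu-u^\nu)'\|_H\big)+\esssup_{(0,\tau)}|\Phi_{\tilde u^\nu}-\Phi_{u^\nu}|\to0.
\end{align*}
\end{lem}
\begin{proof}
We may assume $\theta_\nu:=\|r^\nu\|_\calL+1/\nu<1$. By Lemma \ref{le:comp}, the loads $f-(1-\theta_\nu)r^\nu/\theta_\nu$ have relaxed solutions $z^\nu$ with a common bound. Then $\tilde u^\nu=(1-\theta_\nu)u^\nu+\theta_\nu z^\nu$ has the load $f$. As $\Phi$ is additive in its first and affine in its second argument, \eqref{eq:cross} shows that the quantity in question is $O(\theta_\nu)$.
\end{proof}

\subsection{Almost resonant wave packets}

If we add $w$ to $u$, then $\pi=w''+Aw$ is added to the reaction. If $w$ and $\pi$ are weakly small, $\Phi$ changes by approximately $\int\pi w\dd x$. We want this integral to be negative, while $w$ and $\pi$ stay bounded from below. To achieve this, we force a wave slightly above its resonance frequency, so that the response is large and opposite to the force.

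\begin{lem}[Wave packets]\label{le:packet}
There are $\kappa>0$, an integer $L_0$, and numbers $\gamma_L>0$ for integers $L\geq L_0$, with $\gamma_L\to\infty$ as $L\to\infty$, that depend only on $d,s$ and have the following property. Let $L\geq L_0$. Let finitely many nonnegative $\chi_j\in C_c^\infty((0,\tau)\times\Omega)$ with disjoint supports and numbers $a_j>0$ be given, and put
\begin{align*}
B(t)=\sum_ja_j\int_\Omega\chi_j(t,x)^2\dd x.
\end{align*}
Then there is a sequence of pairs $(w,\pi)$ of smooth functions, supported in $\bigcup_j\supp\chi_j$, along which the following statements hold uniformly in $t$:
\begin{itemize}
\item[$i)$] $\|w''+Aw-\pi\|_H\to0$.
\item[$ii)$] $\pi\geq-\sum_j\chi_j$, and $|w|\leq\sum_ja_j\chi_j+o(1)$ uniformly in $x$.
\item[$iii)$] $w(t)\wto0$ in $V$, $w'(t)\wto0$ in $H$, and $\int_\Omega\pi\varphi\dd x\to0$ for every $\varphi$ that is continuous on $\bigcup_j\supp\chi_j$.
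\item[$iv)$] $E(w,w')=\gamma_LB+o(1)$ and $\|\pi\|_{V^*}^2\leq18\gamma_LB+o(1)$.
\item[$v)$] $\int_\Omega\pi w\dd x\leq-\kappa B+o(1)$.
\end{itemize}
\end{lem}
\begin{proof}
\textbf{Step 1: the periodic reaction.} In Steps 1 and 2, the constants depend only on $d$ and $s$. For $N\in\mathbb N$, consider the \textsc{Fej\'er} kernel
\begin{align*}
F(y)=\sum_{n\in\Z^d}F_n\ee^{\ii n\cdot y}\geq0,\qquad F_n=\prod_{l=1}^d\Big(1-\frac{|n_l|}N\Big)^+.
\end{align*}
It satisfies $F_0=1$, $\sum_nF_n=N^d$ and $(2N/3)^d\leq\sum_nF_n^2\leq N^d$. Let $L\geq4\sqrt d$, and let $\mathbf e_1$ be the first unit vector. Choose $C_0$ such that
\begin{align}\label{eq:taylor}
\big||\mathbf e_1+\eta|^s-1-s\eta_1\big|\leq C_0L^{-2}\qquad\text{for }|\eta|\leq\sqrt d/L.
\end{align}
For $\lambda\geq1$, we set
\begin{align*}
k=LN\lambda,\qquad\mathbf v=sk^{s-1}\mathbf e_1,\qquad\omega=k^s\big(1+(C_0+1)L^{-2}\big).
\end{align*}
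Thus $\mathbf v$ is the group velocity at the wave vector $k\mathbf e_1$. We define
\begin{align*}
\pi^0(t,x)=F\big(\lambda(x-\mathbf vt)\big)\big(1+\cos(kx_1-\omega t)\big)-1=\sum_\xi c_\xi\,\ee^{\ii(\xi\cdot x-\omega_\xi t)}.
\end{align*}
Then $\pi^0\geq-1$. The sum runs over finitely many distinct $\xi\in\lambda\Z^d\setminus\{0\}$. With $m_\xi=|\xi|^{2s}-\omega_\xi^2$, these frequencies are of two kinds.

The \emph{low} frequencies are $\xi=\lambda n\neq0$ with $c_\xi=F_n>0$ and $\omega_\xi=\mathbf v\cdot\xi$. Since $|\xi|\leq k$ and $s<1$, we have $|\omega_\xi|\leq s|\xi|^s$, and hence
\begin{align}\label{eq:low}
(1-s^2)|\xi|^{2s}\leq m_\xi\leq|\xi|^{2s}.
\end{align}

The \emph{high} frequencies are $\xi=\pm(k\mathbf e_1+\lambda n)$ with $c_\xi=F_n/2>0$ and $\omega_\xi=\pm(\omega+\lambda\mathbf v\cdot n)$. By \eqref{eq:taylor} with $\eta=n/(LN)$, the difference $|\omega_\xi|-|\xi|^s$ lies between $k^sL^{-2}$ and $(2C_0+1)k^sL^{-2}$. Hence
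\begin{align}\label{eq:high}
ck^{2s}L^{-2}\leq-m_\xi\leq Ck^{2s}L^{-2}.
\end{align}
For large $L$, all frequencies therefore satisfy
\begin{align}\label{eq:all}
|\omega_\xi|\leq2|\xi|^s,\qquad cL^{-2}|\xi|^{2s}\leq|m_\xi|\leq3|\xi|^{2s}.
\end{align}

\textbf{Step 2: the periodic response.} The real function
\begin{align*}
w^0=\sum_\xi\frac{c_\xi}{m_\xi}\ee^{\ii(\xi\cdot x-\omega_\xi t)}
\end{align*}
solves $(\partial_t^2+|D|^{2s})w^0=\pi^0$. Put $\Theta=N^dL^2k^{-2s}=L^{2-2s}N^{d-2s}\lambda^{-2s}$. Since $d>2s$, \eqref{eq:low} gives
\begin{align*}
\sum_{\xi\text{ low}}\frac{c_\xi^2}{m_\xi}\leq\sum_{\xi\text{ low}}\frac{c_\xi}{m_\xi}\leq C\lambda^{-2s}\sum_{0<|n|\leq\sqrt dN}|n|^{-2s}\leq CL^{2s-2}\Theta.
\end{align*}
By \eqref{eq:high}, the sums of $c_\xi/|m_\xi|$ and of $c_\xi^2/|m_\xi|$ over the high frequencies lie between $c\Theta$ and $C\Theta$. As $s<1$, the high frequencies dominate for all $L\geq L_0$ if $L_0$ is large.

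Denote by $[\,\cdot\,]$ the mean over a spatial period cell. By \textsc{Parseval}'s identity, there are $c_1,C_1>0$ such that, for every $t$,
\begin{gather}
|w^0|\leq\sum_\xi\frac{c_\xi}{|m_\xi|}\leq C_1\Theta,\qquad[\pi^0w^0]=\sum_\xi\frac{c_\xi^2}{m_\xi}\leq-c_1\Theta,\label{eq:sign}\\
\tfrac12\big[(\partial_tw^0)^2+(|D|^sw^0)^2\big]=\frac12\sum_\xi(\omega_\xi^2+|\xi|^{2s})\frac{c_\xi^2}{m_\xi^2}=:\gamma_{L,N}\,C_1\Theta.\label{eq:energy}
\end{gather}
By homogeneity, $\gamma_{L,N}$ does not depend on $\lambda$. By \eqref{eq:low} and \eqref{eq:high}, it lies between $cL^2$ and $CL^2$. For each $L$, we fix a sequence $N\to\infty$ along which $\gamma_{L,N}$ converges, and we call the limit $\gamma_L$. We put $\kappa=c_1/C_1$. Given $a>0$, we determine $\lambda=\lambda(N)$ by $C_1\Theta=a$. Then $\lambda\to\infty$, again because $d>2s$.

\textbf{Step 3: localization.} We first treat a single pair $(\chi,a)$, and constants may now depend on $\chi$, $a$ and $L$. Let
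\begin{align*}
z^0=\sum_\xi\frac{2\ii\omega_\xi c_\xi}{m_\xi^2}\ee^{\ii(\xi\cdot x-\omega_\xi t)},\qquad w=\chi w^0+\chi_tz^0,\qquad\pi=\chi\pi^0.
\end{align*}
The function $z^0$ is real and solves $(\partial_t^2+|D|^{2s})z^0=-2\partial_tw^0$. By \eqref{eq:all}, each of its coefficients is bounded by $C|\xi|^{-s}$ times the corresponding coefficient of $w^0$. As $|\xi|\geq\lambda$, \eqref{eq:sign} shows that $z^0\to0$ uniformly, which proves $ii)$. By \eqref{eq:energy}, the mean squares of $w^0$, $z^0$, $\partial_tz^0$ and $|D|^sz^0$ tend to zero. Now
\begin{align*}
(\partial_t^2+|D|^{2s})w-\pi&=\chi_{tt}w^0+2\chi_{tt}\partial_tz^0+\chi_{ttt}z^0\\
&\quad+\big(|D|^{2s}(\chi w^0)-\chi|D|^{2s}w^0\big)+\big(|D|^{2s}(\chi_tz^0)-\chi_t|D|^{2s}z^0\big).
\end{align*}
The first three terms tend to zero in $L^2(\R^d)$ by Lemma \ref{le:osc} $i)$. By Lemma \ref{le:osc} $ii)$ and \eqref{eq:energy}, the squared norms of the two commutators are at most
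\begin{align*}
C\sum_\xi|\xi|^{4s-2}\frac{c_\xi^2}{m_\xi^2}\leq C\lambda^{2s-2}\to0.
\end{align*}
This proves $i)$.

Let $\sigma^0=|D|^{-s}\pi^0$. By \eqref{eq:all} and \eqref{eq:energy}, $[(\sigma^0)^2]\leq9[(|D|^sw^0)^2]\leq18\gamma_{L,N}a$. Lemma \ref{le:osc}, now with $r=s$, gives
\begin{align}\label{eq:local}
w'=\chi\,\partial_tw^0+o(1),\qquad|D|^sw=\chi\,|D|^sw^0+o(1),\qquad\pi=|D|^s(\chi\sigma^0)+o(1)
\end{align}
in $L^2(\R^d)$, uniformly in $t$. In particular, $\|\pi\|_{V^*}\leq\|\chi\sigma^0\|_{L^2}+o(1)$. Hence $iv)$ follows from Lemma \ref{le:osc} $i)$.

Since $\pi^0\geq-1$ and $[\pi^0]=0$, we have $[|\pi^0|]\leq2$ and $[|\pi^0w^0|]\leq2a$. The same lemma, \eqref{eq:sign} and the uniform convergence of $z^0$ therefore give $v)$. Applied to $\pi^0$ and $\partial_tw^0$, which have mean zero, it gives the assertions on $\pi$ and $w'$ in $iii)$. Finally, $w$ is bounded in $V$ and tends to zero in $H$, which completes $iii)$.

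For several pairs $(\chi_j,a_j)$, we add the corresponding functions. The quadratic quantities add up to $o(1)$, by \eqref{eq:local} and because the $\chi_j$ have disjoint supports.
\end{proof}

\subsection{Perturbation of relaxed solutions}

We fix $\Lambda=\gamma_{L_0}/\kappa$. For $e\in C([0,\tau])$ and $e_*\in\R$, let $X_0=X_0(e,e_*)$ be the set of relaxed solutions $u$ for the load $f$ such that
\begin{align}\label{eq:strict}
\esssup_{(0,\tau)}\,(G_u+\Lambda\Phi_u-e)<0,\qquad G_u(\tau)<e_*.
\end{align}
The term $\Lambda\Phi_u$ reserves the energy needed to remove $\Phi_u$. Note that $G_u\leq e$ implies a bound for $u$ in $L^\infty(0,\tau;V)\cap W^{1,\infty}(0,\tau;H)$ that depends only on $e$ and the data.

\begin{lem}[Perturbation]\label{le:pert}
There is $c_*=c_*(d,s)>0$ with the following property. For every $u\in X_0$, there are $u^\nu\in X_0$ with $u^\nu\wto u$ in $\calY(0,\tau)$, $(u^\nu)'(\tau)\to u'(\tau)$ in $H$, and
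\begin{align*}
\liminf_{\nu\to\infty}\int_0^\tau G_{u^\nu}\dd t\geq\int_0^\tau G_u\dd t+c_*\int_0^\tau(e-G_u)\dd t.
\end{align*}
\end{lem}
\begin{proof}
Choose $\varepsilon>0$ with $G_u+\Lambda\Phi_u\leq e-5\varepsilon$ a.e. Choose a compact interval $I\subset(0,\tau)$ that carries at least half of $\int_0^\tau(e-G_u)\dd t$.

\textbf{Step 1: regularization in time.} Let $\vartheta\in C_c^\infty(0,\tau)$ satisfy $0\leq\vartheta\leq1$ and $\vartheta=1$ on $I$. Let $\rho=\rho_\eta$ be a standard mollifier in time of width $\eta$, and put
\begin{align}\label{eq:UP}
U=(1-\vartheta)u+\vartheta\,\rho*u,\qquad P=(1-\vartheta)p+\vartheta\,\rho*p.
\end{align}
As $\eta\to0$, we have $U\to u$ in $\calY(0,\tau)$, and
\begin{align*}
r:=U''+AU-P-f=\vartheta(\rho*f-f)+2\vartheta'(\rho*u-u)'+\vartheta''(\rho*u-u)\to0
\end{align*}
in $L^1(0,\tau;H)$. We can write $(U(t),P(t))=\int(u,p)\dd\mu_t$ with a probability measure $\mu_t$ supported in $[t-\eta,t+\eta]$. Then $U'(t)=\int u'\dd\mu_t+O(\eta)$ in $H$. Since $E$ is convex and $\int_0^\tau|(f,U'-u')|\dd t\to0$, we get $G_U(t)\leq\int G_u\dd\mu_t+o(1)$ uniformly in $t$. By the convexity of $S$,
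\begin{align}\label{eq:PhiU}
\begin{split}
\Phi(P(t),U(t))&\leq\la P(t),U(t)\ra+\int S(p)\dd\mu_t\\
&=\int\Phi_u\dd\mu_t+\iint\la p(t'),u(t'')-u(t')\ra\dd\mu_t(t')\dd\mu_t(t'').
\end{split}
\end{align}
The double integral vanishes outside $\supp\vartheta$. It tends to zero uniformly for a.e. $t$ by \ref{R3}, because $u(t'')-u(t')$ is bounded in $V$ and $O(\eta)$ in $H$.

\textbf{Step 2: regularization in space.} Keep $\eta$ fixed. By Lemma \ref{le:K} $i)$ and $iii)$, there are simple functions $\bar u$, with values in $K^\circ$, and $\bar p$, with values in the positive functions of $C(\overline\Omega)$, such that
\begin{align*}
\|\bar u-u\|_V+\|\bar p-p\|_{V^*}+(S(\bar p)-S(p))^+
\end{align*}
has an arbitrarily small integral over a fixed neighbourhood of $\supp\vartheta$. In \eqref{eq:UP}, we replace $\rho*u$ and $\rho*p$ by $\rho*\bar u$ and $\rho*\bar p$. This changes $U$ arbitrarily little in $C^3([0,\tau];V)$ and $P$ arbitrarily little in $C^1([0,\tau];V^*)$. So $r$ changes arbitrarily little in $\calL$, and the bounds of Step 1, including \eqref{eq:PhiU}, persist up to an arbitrarily small error.

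We thus obtain relaxed solutions $U^\nu$ with a common bound, for loads $f+r^\nu$ with $r^\nu\to0$ in $\calL$. They coincide with $u$ near $0$ and $\tau$ and satisfy
\begin{align*}
U^\nu\to u\ \text{ in }\calY(0,\tau),\qquad G_{U^\nu}(\tau)\to G_u(\tau),\qquad G_{U^\nu}+\Lambda\Phi_{U^\nu}\leq e-4\varepsilon\ \text{ a.e.}
\end{align*}
Moreover, $U^\nu\in C^1(I;V)$, and both $U^\nu-\psi$ and the reaction $P^\nu$ are continuous on $I\times\overline\Omega$ and positive on $I\times\Omega$.

\textbf{Step 3: adding wave packets.} We fix $\nu$ and omit it from the notation. The function $\sigma=e-G_U-\Lambda\Phi_U$ is continuous on $I$, and $\sigma\geq4\varepsilon$. We apply Lemma \ref{le:packet} to functions $\chi_j$ supported in the interior of $I\times\Omega$. They will be chosen so that, for some constants $P_j,g_j>0$,
\begin{align}\label{eq:choice}
\chi_j\leq P_j\leq P\ \text{ and }\ g_j\leq U-\psi\quad\text{on }\supp\chi_j,\qquad a_j=\frac{g_j}{2P_j}.
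\end{align}
By part $ii)$ of that lemma, $P+\pi\geq0$, and $U+w-\psi\geq g_j/2-o(1)$ on $\supp\chi_j$. Far enough along the sequence, $U+w$ is thus a relaxed solution with reaction $P+\pi$. By part $i)$, its load differs from that of $U$ by $o(1)$ in $\calL$. Parts $iii)$--$v)$ and \eqref{eq:PhiH} give, uniformly in $t$,
\begin{align}\label{eq:effect}
G_{U+w}=G_U+\gamma_LB+o(1),\qquad\Phi_{U+w}\leq\Phi_U-\kappa B+o(1).
\end{align}
We consider two choices of the parameters.

\emph{First choice.} Let $L=L_0$. By continuity, there are finitely many disjoint open cubes $O_j$, compactly contained in the interior of $I\times\Omega$, on which $P_j\leq P\leq2P_j$ and $g_j\leq U-\psi\leq2g_j$, and which carry at least half of $\int_I\int_\Omega P(U-\psi)\dd x\dd t$. Choose $\chi_j\in C_c^\infty(O_j)$ with $0\leq\chi_j\leq P_j$ and $\iint\chi_j^2\geq\frac12P_j^2|O_j|$. By the definition of $\Lambda$, the quantity $G+\Lambda\Phi$ increases by at most $o(1)$. Furthermore,
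\begin{align*}
\int_I\gamma_LB\dd t\geq\frac{\gamma_{L_0}}4\sum_jP_jg_j|O_j|\geq\frac\kappa{32}\int_I\Lambda\Phi_U\dd t.
\end{align*}

\emph{Second choice.} Take $0\leq\zeta\in C_c^\infty(\Omega)$ with $\|\zeta\|_H=1$. Take a smooth $\alpha\geq0$, supported in the interior of $I$, with $\alpha^2\leq\sigma/2$ and $\int_I\alpha^2\dd t\geq\frac14\int_I\sigma\dd t$. Let $P_1$ and $g_1$ be the minima of $P$ and $U-\psi$ on $I\times\supp\zeta$, and use the single function $\chi_1=(\gamma_La_1)^{-1/2}\alpha\zeta$. Since $\gamma_L\to\infty$, \eqref{eq:choice} holds for large $L$. Now $\gamma_LB=\alpha^2$. So $G+\Lambda\Phi$ increases by at most $\sigma/2+o(1)$ on $I$ and by $o(1)$ elsewhere, and $\int_I\gamma_LB\dd t\geq\frac14\int_I\sigma\dd t$.

Since $e-G_U=\Lambda\Phi_U+\sigma$, one of the two choices gives
\begin{align}\label{eq:gain}
\int_I\gamma_LB\dd t\geq2c_*\int_I(e-G_U)\dd t,\qquad c_*:=\min\{\kappa/128,1/16\}.
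\end{align}
In both cases, $G_{U+w}+\Lambda\Phi_{U+w}\leq e-\varepsilon$ a.e. far enough along the sequence.

\textbf{Step 4: conclusion.} For each $\nu$, we pick $(w^\nu,\pi^\nu)$ so far along the sequence that all error terms are below $1/\nu$ and that $w^\nu\wto0$ in $\calY(0,\tau)$. We check that the relaxed solutions $U^\nu+w^\nu$ have a common bound. Their energies and the functions $\Phi_{U^\nu+w^\nu}$ are bounded, since $G+\Lambda\Phi\leq e$. Hence $\gamma_LB$ is bounded independently of $\nu$ by \eqref{eq:effect}, and so is $\|\pi^\nu\|_{V^*}$ by Lemma \ref{le:packet} $iv)$. On $I$, this also bounds
\begin{align*}
\Phi(P^\nu+\pi^\nu,u_0)=\Phi_{U^\nu+w^\nu}+\la P^\nu+\pi^\nu,u_0-U^\nu-w^\nu\ra.
\end{align*}
Outside $I$, nothing has changed. Lemma \ref{le:corr}, applied to $U^\nu+w^\nu$, now gives relaxed solutions $u^\nu$ for the load $f$. They belong to $X_0$ for large $\nu$ and have the asserted properties by \eqref{eq:effect}, \eqref{eq:gain} and the choice of $I$.
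\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We first turn the elements of $X_0$ into solutions.

\begin{lem}\label{le:baire}
Every $\bar u\in X_0(e,e_*)$ is the weak limit in $\calY(0,\tau)$ of a sequence of solutions $u$ on $[0,\tau]$ with the data $(u_0,v_0)$, with $G_u=e$ a.e., and with final excess at most $e_*$. In particular, there are infinitely many such solutions if $X_0\neq\emptyset$.
\end{lem}
\begin{proof}
We identify $u\in X_0$ with the pair $(u,u'(\tau))$. Let $X$ be the closure of $X_0$ in the weak topology of $\calY(0,\tau)\times H$. By \eqref{eq:strict}, $X$ is bounded, and hence compact and metrizable. Its first components are bounded in $L^\infty(0,\tau;V)\cap W^{1,\infty}(0,\tau;H)$. So convergence in $X$ implies their convergence in $C([0,\tau];H)$, and weakly in $V$ at every time. By lower semicontinuity, every $(u,v)\in X$ satisfies $u\in\calK(0,\tau)$, $u(0)=u_0$ and $G_u\leq e$ a.e., and its final excess with the velocity $v$ is at most $e_*$.

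The functional $\mathcal G(u,v)=\int_0^\tau G_u\dd t$ is lower semicontinuous on $X$. Let $(u,v)$ be a point of continuity, and let $\varepsilon>0$. Choose an open neighbourhood of $(u,v)$ on which $\mathcal G$ differs from $\mathcal G(u,v)$ by less than $\varepsilon$, and take $\tilde u\in X_0$ in it. The sequence that Lemma \ref{le:pert} associates with $\tilde u$ eventually lies in this neighbourhood. Hence $c_*\int_0^\tau(e-G_{\tilde u})\dd t\leq2\varepsilon$. As $\varepsilon$ is arbitrary, $\mathcal G(u,v)\geq\int_0^\tau e\dd t$, and therefore $G_u=e$ a.e.

Now let $u^\nu\in X_0$ converge to $(u,v)$ in $X$. The continuity of $\mathcal G$ gives $\int_0^\tau E(u^\nu,(u^\nu)')\dd t\to\int_0^\tau E(u,u')\dd t$, so that $u^\nu\to u$ strongly in $\calY(0,\tau)$. By \eqref{eq:strict},
\begin{align*}
0\leq\Lambda\int_0^\tau\Phi_{u^\nu}\dd t\leq\int_0^\tau(e-G_{u^\nu})\dd t\to0.
\end{align*}
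We can therefore pass to the limit in \eqref{eq:relVI} and obtain \eqref{eq:VI} with final velocity $v$.

The points of continuity are dense in $X$ by \textsc{Baire}'s theorem, which proves the first assertion. Since $G_{\bar u}<e$ a.e., none of these solutions equals $\bar u$. So there are infinitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By a partial solution, we mean a solution on some interval $[0,b]\subset[0,T]$ with the data $(u_0,v_0)$. We include the trivial one with $b=0$ and final velocity $v_0$. We order partial solutions by extension of the function $u$. When we restart at time $b$, the force is translated accordingly. The excess of a concatenation after time $b$ is the final excess of the first piece plus the excess of the second.

\textbf{Ad $a)$.} Let $\varepsilon=\min e/(2T)$. Let $\mathcal P$ be the set of partial solutions with $G_u=e$ a.e. in $(0,b)$ that admit a final velocity with final excess $\overline G\leq\varepsilon b$.

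Every element of $\mathcal P$ with $b<T$ has infinitely many extensions in $\mathcal P$ to a common interval $[0,b+\tau]$. Indeed, by Remark \ref{re:sol} $iii)$, we may restart from a compatible state with $\overline G\leq\varepsilon b$. The profile $\tilde e=e(b+\cdot)-\overline G$ is at least $\frac12\min e$. By Lemma \ref{le:comp} $i)$ and $iii)$, the set $X_0(\tilde e,\varepsilon\tau)$ is nonempty for small $\tau$, and Lemma \ref{le:baire} provides the extensions.

Next, every chain in $\mathcal P$ has an upper bound. If it has no greatest element, its union is a function $u$ on some $[0,b)$ with $G_u=e$ a.e. Thus $u$ is bounded in $V$ and \textsc{Lipschitz} continuous in $H$, and it extends to $[0,b]$. Take elements of the chain with final times $b_j\nearrow b$. Their final velocities are bounded, so a subsequence converges weakly to some $v_b\in H$. For $w\in\calK(0,b)$, the function $w-u$ is continuous in $H$. Hence \eqref{eq:VI} passes to the limit. The inequality $\overline G\leq\varepsilon b$ follows by lower semicontinuity.

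By \textsc{Zorn}'s lemma, each of the infinitely many extensions of the trivial partial solution has a maximal extension in $\mathcal P$, and this must be defined on $[0,T]$. This proves $a)$. We note that the resulting solutions have final excess at most $\frac12\min e$.

\textbf{Ad $b)$.} By the same chain argument, there is a maximal element among the partial solutions with $G_u=0$ a.e. and $\overline G\leq0$. If its final time $b$ equals $T$, we are done. Otherwise, we make its final state compatible. If now $\overline G<0$, we continue on $[b,T]$ by part $a)$ with $e\equiv-\overline G$, and obtain the assertion with $J=\emptyset$.

It remains to consider $\overline G=0$. Let $z$ be the relaxed solution of Lemma \ref{le:comp} issuing from the final state. We take $\tau\leq\min\{\delta,T-b\}$ so small that $G_z+\Lambda\Phi_z\leq\delta/2$ a.e. If $G_z=\Phi_z=0$ a.e., then $z$ is a solution by \eqref{eq:relVI}, with final excess $G_z(\tau)\leq0$. This contradicts maximality.

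By Lemma \ref{le:comp} $ii)$, there is thus $\tau_1\in(0,\tau]$ with $G_z(\tau_1)<0$. The restriction of $z$ to $[0,\tau_1]$ belongs to $X_0(\delta,G_z(\tau_1)/2)$. Lemma \ref{le:baire} gives a continuation to $J=[b,b+\tau_1]$ with excess $\delta$ a.e. and with final excess $\overline G_1<0$. If $b+\tau_1<T$, we continue up to $T$ by part $a)$ with $e\equiv-\overline G_1$. The total excess then vanishes a.e. outside $J$.
\end{proof}

\begin{rem}
The assumption $s<1$ is essential in Lemma \ref{le:packet}. The negative contribution of the high frequencies to $[\pi^0w^0]$ exceeds the positive contribution of the low ones by a factor of order $L^{2-2s}$. The proof therefore gives no information for $s=1$.
\end{rem}

\section{Applications}\label{se:app}

Throughout this section, \ref{A1}--\ref{A3} are in force.

\subsection{Non-uniqueness of energy-conserving solutions}

The first application shows that conservation of the total energy does not select a unique solution.

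\begin{cor}\label{co:dense}
Let $f=0$. There is a dense subset of $K\times H$, in the norm of $V\times H$, for each element of which \eqref{eq:P} has infinitely many weak solutions with $E(u(t),u'(t))=E(u_0,v_0)$ for a.e. $t\in(0,T)$.
\end{cor}
\begin{proof}
By Lemma \ref{le:K} $i)$, it suffices to approximate data with $u_0\in K^\circ$, and these are compatible. Let $\delta>0$. By the proof of Theorem \ref{th:main} $a)$, there is a solution $u$ on $[0,T/2]$ with $G_u=\delta$ a.e. and final excess at most $\delta/2$. By the same result, it has infinitely many continuations to $[0,T]$ with excess $\delta$ a.e. and final excess less than $\delta$. Each of them can be continued to $[0,2T]$ with excess $\delta$ a.e.

Take \textsc{Lebesgue} points $t_j\searrow0$ of $u'$ with $G_u(t_j)=\delta$. Then $u(t_j)\wto u_0$ in $V$ and, along a subsequence, $u'(t_j)\wto v_0+y$ in $H$. By Remark \ref{re:sol} $ii)$, we may use \eqref{eq:VI} on $[0,t_j]$ with a constant test function $w\in K$. In the limit, this gives $(y,w-u_0)\geq0$ for all $w\in K$, that is, $\Phi(y,u_0)=0$. As $u_0>\psi$, \eqref{eq:PhiH} implies $y=0$. Consequently,
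\begin{align*}
\|u(t_j)-u_0\|_V^2+\|u'(t_j)-v_0\|_H^2\to2\delta.
\end{align*}
Restricted to $[t_j,t_j+T]$ and translated in time, the above continuations are infinitely many energy-conserving weak solutions with the data $(u(t_j),u'(t_j))$. Since $\delta$ is arbitrary, such data are dense.
\end{proof}

\subsection{Failure of weak closedness}\label{su:closed}

The second application shows that the complementarity condition can be lost in a weak limit, even along exact solutions with fixed data and bounded energy.

\begin{cor}\label{co:closed}
Every relaxed solution on $[0,T]$ for the load $f$ is the weak limit in $\calY(0,T)$ of weak solutions to \eqref{eq:P} that are bounded in $L^\infty(0,T;V)\cap W^{1,\infty}(0,T;H)$. For $\psi=0$ and $f=0$, there are data for which such a limit is not a weak solution.
\end{cor}
\begin{proof}
By \ref{R1} and \eqref{eq:cross}, a relaxed solution belongs to $X_0(e,e_*)$ for sufficiently large constants $e$ and $e_*$. So the first assertion follows from Lemma \ref{le:baire} with $\tau=T$.

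For the second, let $u_0=A^{-1}1$ and $v_0=0$, as in Section \ref{su:examples}. The function $u_0$ is the unique minimizer of $\frac12\|v\|_V^2-\int_\Omega v\dd x$. Comparison with $|u_0|$ shows that $u_0\in K$. The constant function $u\equiv u_0$ is a relaxed solution with $p=1$. Take $w=(1-\theta)u_0$, where $\theta\in C_c^\infty(0,T)$, $0\leq\theta\leq1$ and $\theta\neq0$. Then the left-hand side of \eqref{eq:VI} equals $-\|u_0\|_V^2\int_0^T\theta\dd t<0$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The admissible set and its support function}

We put $K^\circ=\{v\in K\cap C(\overline\Omega):v>\psi\text{ in }\Omega\}$.

\begin{lem}\label{le:K}
Under \ref{A2}, the following assertions hold.
\begin{itemize}
\item[$i)$] $K^\circ$ is dense in $K$.
\item[$ii)$] If $S(p)<\infty$, then $p\geq0$. For $p,q\geq0$, we have $S(p+q)=S(p)+S(q)$. For $0\leq p\in H$, we have $S(p)=-\int_\Omega p\psi\dd x$.
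\item[$iii)$] If $S(p)<\infty$, then $(p,S(p))$ lies in the closure in $V^*\times\R$ of the convex cone
\begin{align*}
\{(\varphi,r):\varphi\in C(\overline\Omega),\ \varphi>0,\ r\geq S(\varphi)\}.
\end{align*}
\item[$iv)$] Every bounded monotone sequence in $V^*$ converges in norm.
\end{itemize}
\end{lem}
\begin{proof}
A rapidly convergent sum of nonnegative test functions gives a function $v_*\in V\cap C(\overline\Omega)$ that is positive in $\Omega$. Suppose that $v\in H$ has compact support in $\Omega$ and $v\geq\psi$. By the uniform continuity of $\psi$, its mollifications are at least $\psi-o(1)$ on a compact neighbourhood of $\supp v$. Elsewhere, they vanish and $\psi\leq0$. Adding a small multiple of $v_*$, we obtain elements of $K^\circ$ that converge to $v$ in $H$, and also in $V$ if $v\in V$. Below, $\zeta\in C_c^\infty(\Omega)$ satisfies $0\leq\zeta\leq1$ and $\zeta=1$ on $\supp\psi^+$.

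\textbf{Ad $i)$.} Let $v\in K$, and let $\varphi_j\in C_c^\infty(\Omega)$ converge to $v$ in $V$. The functions $\max\{\varphi_j^+,\zeta v^+\}-\min\{\varphi_j^-,v^-\}$ have compact support, lie in $K$, and converge to $v$ in $V$. The preceding observation applies to them.

\textbf{Ad $ii)$.} The first claim holds because $K$ is stable under the addition of nonnegative elements of $V$. The second holds because $\min\{w_1,w_2\}\in K$ for $w_1,w_2\in K$. For the third, note that $\zeta\psi\geq\psi$. Letting $\zeta\nearrow1$, we see from the above observation that $\psi$ lies in the closure of $K$ in $H$.

\textbf{Ad $iii)$.} Otherwise, the \textsc{Hahn--Banach} theorem gives $(v,\alpha)\in V\times\R$ with
\begin{align*}
\int_\Omega\varphi v\dd x+\alpha r\geq0>\la p,v\ra+\alpha S(p)
\end{align*}
for all $(\varphi,r)$ in the cone. The first inequality and $ii)$ imply $\alpha\geq0$ and $v\geq\alpha\psi$. If $\alpha>0$, then $v/\alpha\in K$, and the second inequality contradicts the definition of $S$. If $\alpha=0$, it contradicts $p\geq0$.

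\textbf{Ad $iv)$.} The sequence converges weakly. After subtracting the limit and possibly changing the sign, we may assume that $p_j\geq0$ is nonincreasing with $p_j\wto0$. If $0\leq p\leq q$, then $|\la p,w\ra|\leq\la q,|w|\ra$, and hence $\|p\|_{V^*}\leq\|q\|_{V^*}$. By \textsc{Mazur}'s lemma, there are finite convex combinations $q$ of the $p_j$ with arbitrarily small norm. For each of them, $0\leq p_j\leq q$ for all large $j$.
\end{proof}

\subsection{Rapidly oscillating functions}

In this subsection, periodic functions have their spatial frequencies in $\lambda\Z^d$, where $\lambda\geq1$, and $[\,\cdot\,]$ is the mean over a period cell.

\begin{lem}\label{le:osc}\mbox{}
\begin{itemize}
\item[$i)$] Let $\varphi\in C_c(\R\times\R^d)$. There is $\varepsilon(\lambda)$, tending to zero as $\lambda\to\infty$, such that for all $t$ and all locally integrable periodic $g$,
\begin{align*}
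\Big|\int_{\R^d}\varphi(t,x)\big(g(x)-[g]\big)\dd x\Big|\leq\varepsilon(\lambda)\,[|g|].
\end{align*}
\item[$ii)$] Let $\varphi\in C_c^\infty(\R\times\R^d)$ and $0<r<2$. There is $C$, independent of $\lambda$ and $t$, such that for every finite sum $g=\sum_{\xi\in\lambda\Z^d\setminus\{0\}}g_\xi\ee^{\ii\xi\cdot x}$,
\begin{align*}
\big\||D|^r(\varphi(t)g)-\varphi(t)|D|^rg\big\|_{L^2(\R^d)}^2\leq C\sum_\xi|\xi|^{2r-2}|g_\xi|^2.
\end{align*}
\end{itemize}
\end{lem}
\begin{proof}
For $i)$, replace $\varphi(t,\cdot)$ on each period cell by one of its values there. The resulting integral vanishes. The error is at most $C[|g|]$ times the modulus of continuity of $\varphi$ at the distance $C/\lambda$.

For $ii)$, the \textsc{Fourier} transform of the commutator at $\zeta$ is $\sum_\xi g_\xi(|\zeta|^r-|\xi|^r)\hat\varphi(t,\zeta-\xi)$. For $|\xi|\geq1$, we have
\begin{align*}
\big||\zeta|^r-|\xi|^r\big|\leq C(1+|\zeta-\xi|)^2|\xi|^{r-1}.
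\end{align*}
If $|\zeta-\xi|\leq|\xi|/2$, this follows from the mean value theorem. Otherwise, the left-hand side is at most $C|\zeta-\xi|^r$, which gives the same bound. The transform is thus bounded by $C\sum_\xi|g_\xi||\xi|^{r-1}(1+|\zeta-\xi|)^{-d-1}$. Since $\sum_\xi(1+|\zeta-\xi|)^{-d-1}\leq C$ uniformly in $\zeta$ and $\lambda\geq1$, the assertion follows from the \textsc{Cauchy--Schwarz} inequality and \textsc{Plancherel}'s theorem.
\end{proof}

\end{document}
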